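\documentclass[a4paper,aps,prd,10pt,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\Order#1{{\cal O}\left(#1\right)}
\def\GE{\Gamma_{\rm E}}
\def\cA{{\cal A}}
\def\cP{{\cal P}}
\def\cW{{\cal W}}
\def\eps{\varepsilon}

\begin{document}
\title{Exact results for grey-body factors of gravitational, electromagnetic and dilaton perturbations of Gibbons-Maeda-Garfinkle-Horowitz-Strominger black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grey-body factors for the coupled perturbations of the Gibbons-Maeda-Garfinkle-Horowitz-Strominger (GMGHS) black hole have been estimated from quasinormal frequencies, and the estimates decrease with the charge. Here we derive them from the wave equations, for all five channels and all multipoles $\ell\ge2$. We give upper and lower bounds which converge to the exact value at every frequency and every sub-extreme charge. In the three polar channels we find closed formulas in two regimes: low frequency at any charge, and near-extreme charge at any frequency. We prove that the five factors are different at every nonzero charge. At low frequency four of them decrease strictly with the charge, while the polar electromagnetic one first grows. Near extremality, all five vanish below a threshold frequency as an explicit power of $1-Q^2/2M^2$. Above the threshold they oscillate with the logarithm of this parameter and have no extreme limit. Consequently, suppression by the charge is not a general law, and the correspondence with quasinormal modes is not uniformly accurate near extremality.
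\end{abstract}
\maketitle

\section{Introduction}

The Hawking radiation \cite{Hawking} that reaches a distant observer differs from thermal radiation by the {\it grey-body factor}, the probability of crossing the potential barrier outside the horizon \cite{Page}. The same quantity measures the absorption of an incident wave. A recent review is given in \cite{Review}.

When the wave equations are difficult to handle, grey-body factors can be estimated from the two least damped quasinormal modes \cite{KZ}. This correspondence rests on the WKB expansion around the peak of the barrier. It becomes exact in the eikonal limit, but provides no error bound at a given multipole number $\ell$.

We consider the charged black hole of low-energy heterotic string theory \cite{GM,GHS}. Holzhey and Wilczek \cite{HW} reduced its perturbations to two axial and three polar wave equations and showed that the extreme black hole has a mass gap, which is associated with its long throat \cite{GS}. Quasinormal modes and the breaking of iso-spectrality were studied in \cite{FPP,BP,BKK}. Pope, Rohrer and Whiting proved mode stability \cite{PRW1} and found that the polar equations are Darboux partners of the axial equations of a theory with an additional axion \cite{PRW2}. For a test scalar field, emission near and at extremality was considered in \cite{KM,Genesis}, and a closed-form absorption probability on extreme backgrounds was found in \cite{CLPT}.

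The closest work to ours is that of Dubinsky \cite{Dubinsky}, who applied the correspondence to the modes of \cite{FPP} with $\ell=2,3$ and charges between $0.2M$ and $1.4M$. The resulting grey-body factors decrease with the charge and differ between the axial and polar channels. To our knowledge, no exact expression for them has been given.

Here we work directly with the wave equations, for all $\ell\ge2$. We obtain a convergent representation of the five grey-body factors, Eq.~(\ref{bounds}), and closed formulas for the polar ones at low frequency, Eq.~(\ref{lowpolar}), and near extremality, Eqs.~(\ref{below})--(\ref{steps}). These results establish the splitting of the channels at every charge and give the rate of suppression in the extreme limit. They also reveal two regimes in which a larger charge {\it increases} the transmission.

In Sec.~II we bring the five scattering problems to a common form. Sec.~III contains the results and their derivations. In Sec.~IV we summarize them and state what remains open.

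\section{The black hole metric and the wave equations}

We use units $2M=1$, so that the frequency $\Omega$ below stands for $2M\Omega$. The GMGHS metric is
\begin{equation}
ds^2=f\,dt^2-f^{-1}dr^2-R^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac1r,\qquad R^2=r(r-q),
\end{equation}
where $q=Q^2/2M^2$. Unless stated otherwise, $0<q<1$. We write
\begin{equation}
\eps=1-q,\qquad s=r-1,\qquad x=s+\ln s,\qquad z=\frac{r-1}{r-q},\qquad L=\ell(\ell+1),\qquad \mu^2=L-2 .
\end{equation}
The tortoise coordinate $x$ does not depend on the charge. Primes on radial functions denote $d/dr$.

The two {\it axial} equations, given in Eqs.~(15) and (16) of \cite{FPP}, are
\begin{equation}\label{wave}
\Psi_{xx}+(\Omega^2-V)\Psi=0,\qquad
V=\frac{z}{r^2}\left[L+\frac{\lambda-3}{r}+\frac{q}{2r^2}+\frac{3q^2z}{4r^2}\right],
\end{equation}
where $\lambda$ is a root of
\begin{equation}
\cA(\lambda)=\lambda(\lambda-3-q)-2q\mu^2 .
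\end{equation}

For the {\it polar} equations we use the following result of \cite{PRW2}. Add an axion with the supergravity couplings ($a=1$, $c=-2$, $b=1$ in the notation of that paper). The background and the polar equations are unchanged, while the axial sector now has three decoupled potentials $V^-$. Each of them is related to one of the three polar potentials $V^+$ by
\begin{equation}
V^\pm=W^2\pm W_x-\beta^2 ,
\end{equation}
with a real function $W$ and a real constant $\beta$. Both potentials are integrable and vanish at $x\to\pm\infty$, so $W^2\to\beta^2$ at both ends. The operator $\partial_x+W$ maps solutions for $V^-$ to solutions for $V^+$ and multiplies every asymptotic plane wave by a factor of modulus $\sqrt{\beta^2+\Omega^2}$. Therefore $V^+$ and $V^-$ have the same grey-body factor, as in Chandrasekhar's argument \cite{Chandra}.

The potential matrix of the enlarged axial system is given in Eqs.~(3.6) and (3.7) of \cite{PRW2}. After the background is substituted, it takes the form (\ref{wave}) with $\lambda$ replaced by the constant matrix
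\begin{equation}
\begin{pmatrix}0&\mu\sqrt{2q}&0\\ \mu\sqrt{2q}&3+q&\sqrt{2qL}\\ 0&\sqrt{2qL}&4\end{pmatrix},
\end{equation}
acting on the metric, Maxwell and axion amplitudes. Hence the polar grey-body factors are those of Eq.~(\ref{wave}) with $\lambda$ a root of the characteristic polynomial
\begin{equation}\label{cubic}
\cP(\lambda)=(\lambda-4)\cA(\lambda)-2qL\lambda=\lambda(\lambda-3)(\lambda-4)-qD=\eps D-(\lambda-2)S ,
\end{equation}
where
\begin{equation}
D=\lambda^2+4\mu^2(\lambda-2),\qquad S=(2\ell+4-\lambda)(2\ell-2+\lambda).
\end{equation}

We label the channels by their parity (a or p) and by the field to which they reduce at $Q=0$: gravitational (g), electromagnetic (e) or scalar (s). The roots obey
\begin{equation}\label{order}
2-2\ell<\lambda_{\rm pg}<\lambda_{\rm ag}<0,\qquad 2<\lambda_{\rm pe}<3<\lambda_{\rm ae}<\lambda_{\rm ps}<2\ell+4,\qquad \lambda_{\rm ps}>4 .
\end{equation}
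Indeed, (\ref{cubic}) shows that $\cP$ is negative at $\lambda=2-2\ell,\,3,\,4$ and positive at $\lambda=0,\,2,\,2\ell+4$. The roots of $\cA$ satisfy $\lambda_{\rm ag}<0$ and $\lambda_{\rm ae}>3+q$, and at these points $\cP=-2qL\lambda$. Each polynomial has simple roots also at $q=0$ and $q=1$ (Table~\ref{tab}), so the roots are smooth on $0\le q\le1$. Since $|\lambda-3|<2\ell+1<L$, the potential $V$ is positive.

It is convenient to set $\Psi=Y/R$, which turns (\ref{wave}) into
\begin{equation}\label{Yeq}
\left(\frac{f}{R^2}Y'\right)'+\frac{\Omega^2}{fR^2}Y=\left(\mu^2+\frac{\lambda}{r}\right)\frac{Y}{R^4}.
\end{equation}

\begin{table}
\caption{The five channels. The threshold frequency is $m=\sqrt{\mu^2+\lambda_1+1/4}$. The function $c(r)$ and the number $\nu=c(1)+1/2$ enter the near-extreme polar solutions.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
channel&$\lambda$ at $q=0$&$\lambda_1=\lambda$ at $q=1$&$m$&$c(r)$&$\nu$\\ \hline
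pg&$0$&$2-2\ell$&$\ell-1/2$&$-\ell$&$-m$\\
ag&$0$&$2-\sqrt{2L}$&$[(\ell+1/2)^2-\sqrt{2L}]^{1/2}$&&\\
pe&$3$&$2$&$\ell+1/2$&$Lr$&$L+1/2$\\
ae&$3$&$2+\sqrt{2L}$&$[(\ell+1/2)^2+\sqrt{2L}]^{1/2}$&&\\
ps&$4$&$2\ell+4$&$\ell+3/2$&$\ell+1$&$m$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Grey-body factors}

For $\Omega>0$ we define two solutions of (\ref{wave}), each up to a constant phase:
\begin{enumerate}
\item {\it Ingoing at the horizon:} $\Psi_{\rm in}\simeq e^{-i\Omega x}$ as $x\to-\infty$.
\item {\it Outgoing at infinity:} $\Psi_{\rm up}\simeq e^{i\Omega x}$ as $x\to+\infty$.
\end{enumerate}
At infinity $\Psi_{\rm in}\simeq A_{\rm in}e^{-i\Omega x}+A_{\rm out}e^{i\Omega x}$ with $|A_{\rm in}|^2-|A_{\rm out}|^2=1$. The grey-body factor is
\begin{equation}\label{def}
\Gamma_\ell(\Omega)=\frac1{|A_{\rm in}|^2}=\frac{4\Omega^2}{|\cW|^2},\qquad \cW=\Psi_{\rm in}\partial_x\Psi_{\rm up}-\Psi_{\rm up}\partial_x\Psi_{\rm in}.
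\end{equation}
Both solutions depend analytically on $\Omega>0$, because the coefficients of (\ref{Yeq}) are rational in $r$. Thus $\Gamma_\ell$ is real-analytic there. Euler's gamma function is denoted by $\GE$.

\subsection{Arbitrary frequency and charge}

In terms of $z$, with $r=(1-qz)/(1-z)$, Eq.~(\ref{Yeq}) reads $[p^{(2)}(z\partial_z)^2+p^{(1)}z\partial_z+p^{(0)}]Y=0$, where
\begin{align}
p^{(2)}&=(1-z)^4(1-qz),\qquad p^{(1)}=-2z(1-z)^3(2-q-qz),\nonumber\\
p^{(0)}&=\Omega^2(1-qz)^3-z(1-z)^2\left[\mu^2(1-qz)+\lambda(1-z)\right].
\end{align}
Let $p^{(i)}_j$ be the coefficient of $z^j$ in $p^{(i)}$. The ingoing solution is a Frobenius series of the type used by Leaver \cite{Leaver},
\begin{equation}\label{series}
\Psi_{\rm in}=\frac{\sqrt\eps}{R}\,z^{-i\Omega}\sum_{n\ge0}d_nz^n,\qquad
d_n=-\frac{1}{n(n-2i\Omega)}\sum_{j=1}^{\min(n,5)}\sum_{i'=0}^{2}p^{(i')}_j\,(n-j-i\Omega)^{i'}d_{n-j},
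\end{equation}
with $d_0=1$. The other finite singular points are $z=1$ and $z=1/q$, so the series converges in the whole exterior region $0\le z<1$.

Put $E=|\partial_x\Psi_{\rm in}|^2+(\Omega^2-V)|\Psi_{\rm in}|^2$. Then, in every channel and at every $r\ge2$ where $V<\Omega^2$,
\begin{equation}\label{bounds}
\frac{4}{2+E/(\Omega^2-V)}\le\Gamma_\ell(\Omega)\le\frac{4}{2+E/\Omega^2}.
\end{equation}
The lower bound increases with $r$, the upper bound decreases, and their ratio is $1+\Order{r^{-2}}$. Equations (\ref{series}) and (\ref{bounds}) therefore determine $\Gamma_\ell$ exactly.

To prove this, we first show that $V$ decreases for $r\ge2$. We have $d\ln z/d\ln r\le1/(r-1)$. Since $|\lambda-3|<L$, the logarithmic derivative of $L+(\lambda-3)/r$ obeys the same bound. Thus $V$ is a sum of three positive terms, each with logarithmic derivative at most $2/(r-1)-2\le0$. Following Sonin's classical argument \cite{Szego}, we now use the wave equation to find
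\begin{equation}
\partial_xE=-V_x|\Psi_{\rm in}|^2\ge0,\qquad
\partial_x\frac{E}{\Omega^2-V}=\frac{V_x\,|\partial_x\Psi_{\rm in}|^2}{(\Omega^2-V)^2}\le0 .
\end{equation}
Both $E/\Omega^2$ and $E/(\Omega^2-V)$ tend to $2(|A_{\rm in}|^2+|A_{\rm out}|^2)=4/\Gamma_\ell-2$, which gives (\ref{bounds}).

\subsection{Low frequencies}

Let $\Psi_0$ be the static solution equal to $1$ at the horizon. It is positive and increasing because $V>0$, so $\Psi_0\simeq Nr^{\ell+1}$ at infinity with $N>0$. In all five channels
\begin{equation}\label{low}
C_\ell\equiv\lim_{\Omega\to0}\frac{\Gamma_\ell(\Omega)}{\Omega^{2\ell+2}}=\frac{4}{[(2\ell+1)!!\,N]^2}.
\end{equation}
In the three polar channels, at any charge, this limit is
\begin{equation}\label{lowpolar}
C_\ell=4\left[\frac{(\ell-1)!\,(\ell+1)!}{(2\ell)!\,(2\ell+1)!!}\right]^2
\left(\frac{2\ell+4-\lambda}{2\ell-2+\lambda}\right)^2\left(1-\frac{Q^2}{2M^2}\right)^{2\ell+1}.
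\end{equation}
At $Q=0$ the values $\lambda=0,3,4$ reproduce the Schwarzschild results \cite{SC,Page}. For example, $C_2=4/225$ for gravitons.

Equation (\ref{low}) is the usual low-frequency matching formula \cite{SC,Page}, and it can be justified as follows. At fixed $x$, the solution (\ref{series}) and its derivative tend to those of $\Psi_0$. For $x\ge1$ write $V=L/x^2+U$, where $U=\Order{x^{-3}\ln x}$ at infinity. Set $\Psi_{\rm up}=h(\Omega x)\eta(x)$, where $h(\xi)\simeq e^{i\xi}$ is the Riccati-Hankel function of order $\ell$. Then
\begin{equation}
\eta(x)=1+\int_x^\infty\left[\int_x^{x_1}\frac{h^2(\Omega x_1)}{h^2(\Omega x_2)}\,dx_2\right]U(x_1)\eta(x_1)\,dx_1 .
\end{equation}
The function $|h(\xi)|^2$ is a polynomial in $\xi^{-2}$ with positive coefficients, so it decreases. The bracket is therefore bounded by $x_1-x$, and its $x$-derivative by $1$, uniformly in $\Omega$. Since $xU$ is integrable, dominated convergence applies to the iteration series. At small $\xi$ we have $|h|\simeq(2\ell-1)!!\,\xi^{-\ell}$. Hence $\Omega^\ell\Psi_{\rm up}/(2\ell-1)!!$ converges, with its derivative and up to a phase, to the static solution that behaves as $x^{-\ell}$. It follows that $\Omega^\ell|\cW|\to(2\ell+1)!!\,N$, which is (\ref{low}).

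To obtain (\ref{lowpolar}), we solve the static equation. With the Legendre polynomial $P_\ell$, define
\begin{equation}
u=P_\ell\!\left(\frac{2r-1-q}{\eps}\right),\qquad w=(r-1)(r-q)u',
\end{equation}
so that $w'=Lu$. Consider
\begin{equation}
Y_0=(r-q)(a_1r+a_0)\,u+(b_1r+b_0)\,w ,
\end{equation}
with
\begin{equation}
a_1=(1+q)\lambda-4q,\quad a_0=-2q(\lambda-2),\quad
b_1=\frac{(\lambda-4)(\lambda-2q)}{L},\quad b_0=-\frac{q(\lambda-4)(\lambda-1-q)}{L}.
\end{equation}
Two differentiations give
\begin{gather}
\frac{f}{R^2}Y_0'=\lambda(\lambda-2)\frac{r-1}{r^2}\,u+\frac{a_1r+a_0+b_1(r-1)}{r^2(r-q)}\,w,\\
\left(\frac{f}{R^2}Y_0'\right)'-\left(\mu^2+\frac\lambda r\right)\frac{Y_0}{R^4}=-\frac{\cP(\lambda)\,w}{L\,r^3(r-q)} .
\end{gather}
Thus $Y_0$ is a regular static solution in each polar channel. At the horizon $Y_0=\lambda\eps^2$ and $R=\sqrt\eps$. At infinity $u\simeq(2\ell)!\,(r/\eps)^\ell/\ell!^2$ and $w\simeq\ell ru$. Consequently,
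\begin{equation}
N=\frac{(2\ell)!}{\ell!^2}\,\frac{a_1+\ell b_1}{\lambda\,\eps^{\ell+3/2}}
=\frac{(2\ell)!}{(\ell-1)!\,(\ell+1)!}\;\frac{2\ell-2+\lambda}{2\ell+4-\lambda}\;\eps^{-\ell-1/2}.
\end{equation}
The second equality follows from the identity
\begin{equation}
(\ell+1)(a_1+\ell b_1)(2\ell+4-\lambda)-\ell\lambda\eps\,(2\ell-2+\lambda)=-\cP(\lambda).
\end{equation}
This proves (\ref{lowpolar}).

We can now compare different channels and charges. For every $\ell\ge2$ the following statements hold.
\begin{enumerate}
\item[(i)] At every charge, $C^{\rm pg}_\ell>C^{\rm ag}_\ell>C^{\rm pe}_\ell>C^{\rm ae}_\ell>C^{\rm ps}_\ell$. By analyticity, two of the five grey-body factors can coincide only at isolated frequencies.
\item[(ii)] In the channels pg, ag, ae and ps, $C_\ell$ decreases strictly with the charge.
\item[(iii)] In the channel pe, $C_\ell$ increases strictly up to a single maximum at $q=q_*$ and then decreases strictly. Here $0<q_*<1/(4L-4)$.
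\end{enumerate}

We use Sturm's comparison. If $\tilde V>V$ everywhere, the static solutions obey
\begin{equation}
\Psi_0^2\,\partial_x\frac{\tilde\Psi_0}{\Psi_0}=\int_{-\infty}^x(\tilde V-V)\tilde\Psi_0\Psi_0\,dx>0 ,
\end{equation}
so that $\tilde N>N$. Since $V$ increases with $\lambda$, statement (i) follows from (\ref{order}).

For the axial part of (ii) it suffices to show that $V$ increases with $q$ at fixed $r$. Let $\dot\lambda=d\lambda/dq$. The last term of (\ref{wave}) increases with $q$. Dropping it, we find
\begin{equation}
\frac{r(r-q)^2}{f}\,\frac{dV}{dq}\ge L+\dot\lambda+\frac{\lambda-q\dot\lambda-5/2}{r}.
\end{equation}
The right-hand side is linear in $1/r$, so it is positive for $r\ge1$ provided that
\begin{equation}\label{two}
L+\dot\lambda>0,\qquad L+\lambda+\eps\dot\lambda>5/2 .
\end{equation}
The axial roots are $\lambda=[3+q\pm\sqrt{(3+q)^2+8q\mu^2}]/2$. For the upper one, $\lambda>3$ and $\dot\lambda>0$, so (\ref{two}) holds. The lower one is convex in $q$, because the radicand is a quadratic polynomial with real zeros. Hence $\dot\lambda$ and $\lambda+\eps\dot\lambda$ both increase from their common value $-2\mu^2/3$ at $q=0$. Then (\ref{two}) follows from $L-2\mu^2/3=2+\mu^2/3\ge10/3$.

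In the polar channels, (\ref{cubic}) gives $\dot\lambda=D/\cP_\lambda$ and $\eps D=(\lambda-2)S$, where $\cP_\lambda=\partial\cP/\partial\lambda$. Differentiating (\ref{lowpolar}), we obtain
\begin{equation}\label{slope}
\frac{d\ln C_\ell}{dq}=-\frac{2\ell+1}{\eps}\,\frac{H}{\cP_\lambda},\qquad
H=\cP_\lambda+4(\lambda-2)=3\lambda^2-10\lambda+4-q(2\lambda+4\mu^2).
\end{equation}
In the channel ps, $\cP_\lambda>0$ and $\lambda>2$. In the channel pg,
$\cP_\lambda=(\lambda_{\rm pe}-\lambda)(\lambda_{\rm ps}-\lambda)>4(2-\lambda)$. In both cases $H$ and $\cP_\lambda$ are positive, which completes (ii).

In the channel pe, $\cP_\lambda<0$ and $D>0$. Thus $\dot\lambda<0$, and the slope (\ref{slope}) has the sign of $H$. Along this root,
\begin{equation}
\frac{dH}{dq}=(6\lambda-10-2q)\dot\lambda-2\lambda-4\mu^2<0 .
\end{equation}
Since $H=1$ at $q=0$ and $H=-8-4\mu^2$ at $q=1$, there is exactly one zero $q_*$. The bound on $q_*$ follows from $3\lambda^2-10\lambda+4<1$ for $2<\lambda<3$. This proves (iii).

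For $\ell=2$, substituting $q=\lambda(\lambda-3)(\lambda-4)/D$ shows that $H$ changes sign between $\lambda=2.91$ and $\lambda=2.90$. The maximum therefore lies at $0.157<Q/M<0.168$, just below the smallest charge considered in \cite{Dubinsky}. The enhancement there is about one percent.

\subsection{Near-extreme black holes}

As $\eps\to0$, the barrier develops a plateau of length $\Lambda=\ln(1/\eps)$ and height $m^2$, with $m$ given in Table~\ref{tab}. This height corresponds to the known mass gap \cite{HW,GS}. The plateau is bounded by two steps which do not depend on $\eps$:
\begin{equation}
V_{\rm in}(y)=\zeta\left(m^2-\frac34+\frac34\zeta\right),\qquad
V_{\rm out}(x)=\frac1{r^2}\left(L+\frac{\lambda_1-3}{r}+\frac5{4r^2}\right).
\end{equation}
Here $y=x+\Lambda$ and $\zeta=e^y/(1+e^y)$.

Let $\varphi(y)$ be the solution for $V_{\rm in}$ with $\varphi\simeq e^{-i\Omega y}$ at $y\to-\infty$. Let $\chi(x)$ be the solution for $V_{\rm out}$ with $\chi\simeq e^{i\Omega x}$ at $x\to+\infty$. Put $\sigma=\sqrt{m^2-\Omega^2}$ below the threshold, and $\sigma=-ik$ with $k=\sqrt{\Omega^2-m^2}$ above it. On the plateau, that is, for $y\to+\infty$ and $x\to-\infty$,
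\begin{equation}\label{amp}
\begin{array}{lll}
\varphi\simeq\alpha e^{\sigma y},&\chi\simeq\gamma e^{-\sigma x},&\Omega<m,\\[2pt]
\varphi\simeq\alpha_0\,y,&\chi\simeq-\gamma_0\,x,&\Omega=m,\\[2pt]
\varphi\simeq\alpha_+e^{-iky}+\alpha_-e^{iky},\qquad&\chi\simeq\gamma_+e^{ikx}+\gamma_-e^{-ikx},\qquad&\Omega>m .
\end{array}
\end{equation}
None of $\alpha,\gamma,\alpha_0,\gamma_0$ vanishes, since otherwise the corresponding solution would carry no flux. Above the threshold, flux conservation gives the transmission probabilities of the two steps:
\begin{equation}
\Gamma_{\rm in}=\frac{\Omega}{k|\alpha_+|^2}=1-\left|\frac{\alpha_-}{\alpha_+}\right|^2,\qquad
\Gamma_{\rm out}=\frac{\Omega}{k|\gamma_+|^2}=1-\left|\frac{\gamma_-}{\gamma_+}\right|^2 .
\end{equation}
We also set $\rho e^{i\delta}=\alpha_-\gamma_-/(\alpha_+\gamma_+)$, with $0\le\rho<1$.

In all five channels, as $\eps\to0$ at fixed $\ell$ and $\Omega$,
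\begin{align}
\Gamma_\ell&\simeq\frac{\Omega^2}{\sigma^2|\alpha\gamma|^2}\,\eps^{2\sigma},&&\Omega<m,\label{sub}\\
\Gamma_\ell&\simeq\frac{4m^2}{|\alpha_0\gamma_0|^2\Lambda^2},&&\Omega=m,\label{thr}\\
\Gamma_\ell&=\frac{\Gamma_{\rm in}\Gamma_{\rm out}}{1+\rho^2-2\rho\cos(2k\Lambda+\delta)}+\Order{\sqrt\eps},&&\Omega>m .\label{airy}
\end{align}
Here $\simeq$ means that the ratio of the two sides tends to $1$. The error in (\ref{airy}), which has the Fabry-P\'erot form, is uniform on compact frequency intervals above $m$.

In the polar channels all the coefficients can be found in closed form. Below and at the threshold,
\begin{align}
\Gamma_\ell&\simeq\frac{e^{\pi\Omega}\sinh(2\pi\Omega)\,\bigl|\GE(\frac12+\sigma-i\Omega)\bigr|^6}{\pi\,\GE(2\sigma)^2\,\GE(1+2\sigma)^2}\;
\frac{(m^2+\frac14+\sigma)(\nu+\sigma)}{(m^2+\frac14-\sigma)(\nu-\sigma)}\;(2\Omega\eps)^{2\sigma},&&\Omega<m,\label{below}\\
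\Gamma_\ell&\simeq\frac{4\pi^2\tanh\pi m}{(1+e^{-2\pi m})\,\Lambda^2},&&\Omega=m .\label{at}
\end{align}
Above it, Eq.~(\ref{airy}) holds with
\begin{equation}\label{steps}
\Gamma_{\rm in}=\frac{\sinh2\pi\Omega\,\sinh2\pi k}{\cosh^2\pi(\Omega+k)},\qquad
\Gamma_{\rm out}=\frac{1-e^{-4\pi k}}{1+e^{-2\pi(\Omega+k)}},\qquad
\rho=e^{-\pi k}\left[\frac{\cosh\pi(\Omega-k)}{\cosh\pi(\Omega+k)}\right]^{3/2},
\end{equation}
and with the phase $\delta$ determined by (\ref{alpha}) and (\ref{gamma}) below.

To prove (\ref{sub})--(\ref{airy}), we evaluate $\cW$ at the middle of the plateau, $x_0=-\Lambda/2$. Note that $z=s/(s+\eps)$, $\zeta=se^s/(se^s+\eps)$ and $\lambda-\lambda_1=\Order{\eps}$. For $x\le x_0$ we have $s\le e^x\le\sqrt\eps$, so $z-\zeta=\Order{sz}$ and
\begin{equation}
V-V_{\rm in}=\Order{z(s+\eps)}=\Order{e^x}.
\end{equation}
For $x\ge x_0$ we have $1-z\le\eps/s$, so $V-V_{\rm out}=\Order{\eps/rs}$. This is $\Order{\eps e^{-x}}$ for $x\le0$ and $\Order{\eps/(1+x^2)}$ for $x\ge0$. Therefore,
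\begin{equation}\label{L1}
\int_{-\infty}^{x_0}|V-V_{\rm in}|\,dx+\int_{x_0}^{\infty}|V-V_{\rm out}|\,dx=\Order{\sqrt\eps}.
\end{equation}

The potential $V_{\rm in}$ approaches $0$ and $m^2$ exponentially. For $\sigma\ne0$, the matrix that propagates its solutions from $y_1$ to $y_2>y_1$ is thus bounded by a constant times
\[
\exp\{{\rm Re}\,\sigma\,[\max(y_2,0)-\max(y_1,0)]\}.
\]
Variation of constants, Gronwall's inequality and (\ref{L1}) then show that $\Psi_{\rm in}$ and $\partial_x\Psi_{\rm in}$ differ at $x_0$ from $\varphi$ and $\partial_y\varphi$ by $\Order{\eps^{(1-{\rm Re}\,\sigma)/2}}$. The same argument applies to $\Psi_{\rm up}$ and $\chi$, because $V_{\rm out}$ is integrable at $+\infty$ and approaches $m^2$ exponentially at $-\infty$. Hence
\begin{equation}
\cW=\left(\varphi\,\partial_x\chi-\chi\,\partial_y\varphi\right)_{x_0}+\Order{\eps^{1/2-{\rm Re}\,\sigma}}.
\end{equation}
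For $\sigma=0$ the propagators are $\Order{\Lambda}$ in the relevant range, and the error is $\Order{\sqrt\eps\,\Lambda^3}$.

The asymptotic forms (\ref{amp}) may be differentiated, and above the threshold their corrections at $x_0$ are $\Order{\sqrt\eps}$. In the three cases we obtain, respectively,
\begin{equation}
\cW\simeq-2\sigma\alpha\gamma\,\eps^{-\sigma},\qquad
\cW\simeq-\alpha_0\gamma_0\Lambda,\qquad
\cW=2ik\left(\alpha_+\gamma_+e^{-ik\Lambda}-\alpha_-\gamma_-e^{ik\Lambda}\right)+\Order{\sqrt\eps}.
\end{equation}
In the last case all constants are uniform on compact intervals of $\Omega>m$. Substitution into (\ref{def}) gives (\ref{sub})--(\ref{airy}).

It remains to compute the amplitudes. The inner problem is hypergeometric in every channel, as for the two-dimensional black hole \cite{DVV}:
\begin{equation}
\varphi=\frac{e^{-i\Omega y}}{\sqrt{1+e^y}}\;{}_2F_1\!\left(-\tfrac12-i\Omega-\sigma,\,-\tfrac12-i\Omega+\sigma;\,1-2i\Omega;\,-e^y\right).
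\end{equation}
The standard connection formula \cite{DLMF} gives
\begin{equation}\label{alpha}
\alpha(\sigma)=\frac{\GE(1-2i\Omega)\,\GE(2\sigma)}{\GE(\sigma-i\Omega-\frac12)\,\GE(\sigma-i\Omega+\frac32)},
\end{equation}
with $\alpha_\pm=\alpha(\mp ik)$ and $\alpha_0=\lim_{\sigma\to0}2\sigma\alpha(\sigma)$.

The outer problem is Eq.~(\ref{Yeq}) at $q=1$:
\begin{equation}\label{outer}
r^2s^2\left(Y'/r^2\right)'=\left(\mu^2+\lambda_1/r-\Omega^2r^2\right)Y,\qquad \chi=Y/\sqrt{rs}.
\end{equation}
In the polar channels its singular point $r=0$ can be removed. Let $v=W_{i\Omega,\sigma}(-2i\Omega s)$ be the Whittaker function, which obeys $s^2v''=(m^2-\frac14-\Omega^2r^2)v$. Then
\begin{equation}
Y=c(r)\,v+s\,v'
\end{equation}
solves (\ref{outer}), with $c(r)$ taken from Table~\ref{tab}.

To verify this for $c=\ell+1$ and $c=-\ell$, note that $c(c+1)=m^2-\frac14$. It follows that $sY'=(c+1)Y-\Omega^2r^2v$, and a second differentiation gives
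\begin{equation}
r^2s^2\left(Y'/r^2\right)'=\left[(c+1)(c-2)+2(c+1)/r-\Omega^2r^2\right]Y .
\end{equation}
This is (\ref{outer}), since $(c+1)(c-2)=\mu^2$ and $2(c+1)=\lambda_1$. For $c=Lr$ we have $m^2-\frac14=L$ and $sY'=Y+r(Lsv'-\Omega^2rv)$. A second differentiation gives (\ref{outer}) with $\lambda_1=2$.

At infinity, $v\simeq(2\Omega)^{i\Omega}e^{\pi\Omega/2}e^{i\Omega x}$ and $Y/\sqrt{rs}\simeq(c'+i\Omega)v$. At small $s$, the coefficient of $(-2i\Omega s)^{1/2-\sigma}$ in $v$ is $\GE(2\sigma)/\GE(\frac12+\sigma-i\Omega)$ \cite{DLMF}. Therefore,
\begin{equation}\label{gamma}
\gamma(\sigma)=\frac{\nu-\sigma}{c'+i\Omega}\,(2\Omega)^{-i\Omega}e^{-\pi\Omega/2}\,(-2i\Omega)^{1/2-\sigma}\frac{\GE(2\sigma)}{\GE(\frac12+\sigma-i\Omega)},
\end{equation}
where $\arg(-i)=-\pi/2$, $\gamma_\pm=\gamma(\mp ik)$ and $\gamma_0=\lim_{\sigma\to0}2\sigma\gamma(\sigma)$.

In all three channels $c'^2+\Omega^2=\nu^2-\sigma^2$. Equations (\ref{below})--(\ref{steps}) now follow from this relation and from $|\GE(\frac12+i\xi)|^2=\pi/\cosh\pi\xi$ and $|\GE(1+i\xi)|^2=\pi\xi/\sinh\pi\xi$. The function $\Gamma_{\rm out}$ has the same form as the test-scalar absorption probability of \cite{CLPT}. As a check, the limit $\Omega\to0$ of (\ref{below}) agrees in each channel with the limit $q\to1$ of (\ref{lowpolar}), which was derived independently.

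\subsection{Consequences for suppression and for the correspondence}

Below the threshold, Eq.~(\ref{sub}) gives the rate of the suppression observed in \cite{Dubinsky}. With the mass restored,
\begin{equation}
\Gamma_\ell\propto\left(1-\frac{Q^2}{2M^2}\right)^{2\sqrt{m^2-4M^2\Omega^2}} .
\end{equation}
The exponent is different in each of the five channels.

Above the threshold, whenever $\rho\neq0$, the grey-body factor rises and falls infinitely many times as $Q\to\sqrt2M$. Its upper and lower limits are
\begin{equation}
\Gamma_\pm=\frac{\Gamma_{\rm in}\Gamma_{\rm out}}{(1\mp\rho)^2}.
\end{equation}
In the polar channels $\rho>0$ at every $\Omega>m$, by (\ref{steps}). In the axial channels the same is true except possibly at isolated frequencies. Indeed, $\alpha_-\ne0$ by (\ref{alpha}), and $\gamma_-$ is analytic in $k>0$. It does not vanish identically, because $2k|\gamma_\pm|\to|\gamma_0|\ne0$ as $k\to0$.

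Just above the polar thresholds the oscillation covers almost the whole interval between $0$ and $1$. As $k\to0$, both $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$ vanish, their ratio tends to $1-e^{-2\pi m}$, and $1-\rho\simeq(\Gamma_{\rm in}+\Gamma_{\rm out})/2$. Hence
\begin{equation}\label{swing}
\Gamma_-\to0,\qquad \Gamma_+\to1-\left(2e^{2\pi m}-1\right)^{-2}.
\end{equation}

This behavior cannot be reproduced by the correspondence of \cite{KZ} used in \cite{Dubinsky}. That formula has the form $\Gamma_{\rm app}=1/(1+e^{2\pi i{\cal K}})$, where $i{\cal K}$ is a real cubic polynomial in $\Omega^2$ built from the quasinormal frequencies. Whatever frequencies are inserted, in each polar channel
\begin{equation}\label{fail}
\liminf_{\eps\to0}\;\sup_{\Omega>0}\,|\Gamma_\ell-\Gamma_{\rm app}|\ \ge\ \frac12\left[1-\left(2e^{2\pi m}-1\right)^{-2}\right]>0.4999 .
\end{equation}

To see this, fix a compact interval $I$ above $m$ and divide it into three equal parts. Since $\Gamma_{\rm app}$ has at most two turning points, it is monotonic on one of them. For small $\eps$, Eq.~(\ref{airy}) shows that on this part $\Gamma_\ell$ both rises from $\Gamma_-$ to $\Gamma_+$ and falls back, up to $\Order{\sqrt\eps}$. A monotonic function therefore has an error of at least $\frac12(\min_I\Gamma_+-\max_I\Gamma_-)-\Order{\sqrt\eps}$. Taking $I$ close to $m$ and using (\ref{swing}), we obtain (\ref{fail}). The argument applies to a polynomial of any fixed degree, and it also gives a positive lower bound in the axial channels. It does not conflict with the eikonal limit, in which $\ell\to\infty$ at fixed charge.

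Although $\Gamma_\ell$ has no extreme limit, the Hawking power in each channel and multipole does. The temperature is $1/4\pi$ at every charge, and
\begin{equation}
\lim_{\eps\to0}\frac{2\ell+1}{2\pi}\int_0^\infty\frac{\Gamma_\ell\,\Omega\,d\Omega}{e^{4\pi\Omega}-1}
=\frac{2\ell+1}{2\pi}\int_m^\infty\frac{\Gamma_{\rm in}\Gamma_{\rm out}}{1-\rho^2}\,\frac{\Omega\,d\Omega}{e^{4\pi\Omega}-1}>0 .
\end{equation}
Frequencies below $m$ drop out by (\ref{sub}) and dominated convergence. Above $m$, we expand (\ref{airy}) in a Fourier series in $2k\Lambda+\delta$, and the Riemann-Lebesgue lemma removes the oscillating terms.

\section{Conclusions}

All five grey-body factors of the GMGHS black hole are determined by one wave equation with a single algebraic parameter $\lambda$. Using this equation, we obtained two-sided bounds that converge at every frequency and charge, together with closed formulas for the polar channels at low frequency and near extremality. The five factors are different at every nonzero charge.

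The suppression found in \cite{Dubinsky} holds at low frequency in four channels for all charges. It also holds in all five channels below the threshold as the extreme limit is approached. It fails for low-frequency polar electromagnetic waves at small charge, and above the threshold near extremality, where reflections between the two ends of the throat make the transmission oscillate.

Several limitations remain. We have no closed form for the axial constants $N$ and $\gamma$, and we have not decided whether the grey-body factors are monotonic in the charge at intermediate frequencies and charges. Large oscillations require $\ln(1/\eps)\gg1$, so Eq.~(\ref{fail}) does not measure the accuracy of the curves plotted in \cite{Dubinsky} for $Q\le1.4M$. Those curves can be tested with (\ref{bounds}), which we have not evaluated numerically. Finally, all the results concern linear perturbations of a fixed background, whereas back-reaction is expected to matter sufficiently close to extremality \cite{HW}.

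\end{document}
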